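\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Counting the components of Hilbert's null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the number of irreducible components of the null cone grows in three families of representations. For a semisimple group of rank $r$ and the highest weights $k\omega$, it is asymptotic, in each residue class of $k$, to a positive multiple of $k^{r(r-1)}$. The constant is an integral over a space of lattices. For forms of a fixed degree $d\ge 3$ in $n$ variables it is $n^{(d-2+o(1))n}$. For $n$ qubits it equals the number of weighted majority games without ties or dummies. We also show that the null cone of ternary forms of degree $3m$ has exactly $\varphi(1)+\dots+\varphi(m)$ components.
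\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Invariant polynomials do not see every vector of a representation. If a reductive group $G$ acts linearly on $V$, the vectors on which all homogeneous invariants of positive degree vanish form the \emph{null cone} $\cN(V)$. Hilbert introduced it in order to construct generators of the invariant ring \cite{Hil93}. In Geometric Invariant Theory (GIT) it is the locus that has to be removed before a projective quotient can be formed \cite{MFK94}.

The irreducible components of $\cN(V)$ are the essentially different ways in which a vector can be unstable. A plane cubic can be unstable in only one way, by being a cuspidal cubic or a limit of such curves. For plane quartics there are two ways: a triple point, or a cubic together with an inflectional tangent. Hilbert already listed the null forms in three variables of small degree. Since then the components have been found for many individual representations, and their number is known for all simple modules of simple groups with a free algebra of invariants \cite{Pop15}. To our knowledge, however, even the order of growth of this number was unknown for Hilbert's own example, the forms of degree $d$ in $n\ge3$ variables, whether $d$ or $n$ tends to infinity.

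\subsection{Main results}

We write $c(V)$ for the number of irreducible components of $\cN(V)$. Our first result fixes the group and lets the representation grow. Let $V(\omega)$ denote the irreducible representation of highest weight $\omega$.

\begin{theorem}\label{thm:weight}
Let $G$ be a connected semisimple group of rank $r\ge2$, and let $\omega$ be a dominant weight which is nonzero on every simple factor. Let $f$ be the order of $\omega$ modulo the root lattice. For each $a\in\ZZ/f\ZZ$ there is a constant $0<\gamma_a<\infty$ such that
\[
	c(V(k\omega))=(\gamma_a+o(1))\,k^{r(r-1)}\qquad(k\to\infty,\ k\equiv a \bmod f).
\]
\end{theorem}

The constant is given by formula \eqref{eqn:gamma}. In particular, for fixed $r\ge2$ the locus of unstable hypersurfaces of degree $d$ in $\PP^r$ has $\Theta(d^{r(r-1)})$ components. For plane curves of degree divisible by three there is an exact count, in terms of Euler's function $\varphi$.

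\begin{theorem}\label{thm:curves}
For the action of $\SL_3$ and every $m\ge1$,
\[
	c(\Sym^{3m}\CC^3)=\varphi(1)+\varphi(2)+\dots+\varphi(m).
\]
Hence $c(\Sym^d\CC^3)\sim d^2/(3\pi^2)$ as $d\to\infty$ through multiples of $3$.
\end{theorem}

Next we fix the degree and let the group grow.

\begin{theorem}\label{thm:forms}
Fix $d\ge3$. For the action of $\SL_n$ and $n\to\infty$,
\[
	(d-2)\,n\log n-O(n\log\log n)\ \le\ \log c(\Sym^d\CC^n)\ \le\ (d-2)\,n\log n+O(n).
\]
\end{theorem}

For example, the null cone of cubic forms in $n$ variables has $n^{(1+o(1))n}$ components.

\subsection{An application to qubits}

The space of $n$ qubits is the representation $(\CC^2)^{\otimes n}$ of $(\SL_2)^n$. By a \emph{weighted majority game} we mean a function $\{\pm1\}^n\to\{\pm1\}$ of the form $\chi\mapsto\operatorname{sign}(\sum\lambda_i\chi_i)$, where the $\lambda_i$ are positive and the sum never vanishes. A \emph{dummy} is a variable on which the function does not depend.

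\begin{theorem}\label{thm:qubits}
For $n\ge3$, the components of $\cN((\CC^2)^{\otimes n})$ are in bijection with the weighted majority games in $n$ variables without dummies. They all have dimension $2^{n-1}+n$, and their number is $2^{n^2-n\log_2n+O(n)}$.
\end{theorem}

\subsection{States away from the walls}

By the Hilbert--Mumford criterion, $\cN(V)$ is covered by irreducible closed sets, one for each Weyl group orbit of maximal unstable sets of weights. Two things make lower bounds difficult. Many unstable sets can lie in the same maximal one, and the closed set attached to a maximal one need not be a component.

We deal with the second point by showing that a maximal set does give a component whenever its cone of destabilizing directions avoids the walls of the Weyl chambers. For Theorem \ref{thm:weight}, we then magnify these cones near a random direction and show that they converge to cells defined by a random lattice. For Theorem \ref{thm:forms}, we construct many sets of monomials which are unstable, but whose cones are extremely narrow.

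\subsection{Related work}

Hesselink \cite{Hes79} stratified the null cone. Popov \cite{Pop03} gave an algorithm which finds the strata, and with them the components of maximal dimension. Kraft and Wallach \cite{KW06} studied the components for many copies of a fixed representation, and treated three and four qubits. Kraft and Schwarz \cite[Section 10]{KS14} consider which sets of weights give components. Proposition \ref{prop:regular} is a criterion of that kind, and its proof rests on the convexity of the set of destabilizing directions, which goes back to Mumford \cite[Chapter 2]{MFK94}.

Gallardo, Martinez-Garcia, Moon and Swinarski \cite{GMMS23} compute the maximal unstable sets of weights and tabulate their number in examples. In Lemma \ref{lem:volume} we use their estimate of one-parameter subgroups by cofactors \cite[Section 7.5]{GMMS23}; see also Elsenhans and Stoll \cite{ES23}. Such estimates already give an upper bound of the right order in Theorem \ref{thm:weight}, and the upper bound in Theorem \ref{thm:forms} is a standard count of chambers. What is new in these two theorems is the lower bounds and the existence of the limit.

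The exponent $r(r-1)$ also occurs in the count of hyperplanes spanned by lattice points in a ball \cite{BHPT01}. The rescaling in Section \ref{sec:weight} is the one used by Marklof and Str\"ombergsson for the periodic Lorentz gas \cite{MS10}. Geometric progressions of weights, as in Section \ref{sec:forms}, are a known source of exponentially bad behaviour in invariant theory \cite{DM20, FR21}.

\subsection{Organization of the paper}

Section \ref{sec:states} relates components to chambers of a hyperplane arrangement. Theorems \ref{thm:weight}, \ref{thm:curves}, \ref{thm:forms} and \ref{thm:qubits} are proved in Sections \ref{sec:weight}, \ref{sec:curves}, \ref{sec:forms} and \ref{sec:qubits}, which can be read independently of each other. Section \ref{sec:problems} records what our methods leave open. We work over $\CC$.

\section{Null cones and states}\label{sec:states}

In this section we fix notation and prove the three general facts on which the counts rely.

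\subsection{Maximal unstable states}

Let $G$ be a connected semisimple group with maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. Let $N_\RR$ be the real vector space spanned by the one-parameter subgroups of $T$. Let $F\subset N_\RR$ be the closed Weyl chamber on which the roots of $B$ are nonnegative, and let $F^\circ$ be its interior. A \emph{wall} is the kernel of a root.

Let $V=\bigoplus_{\chi\in\Xi}V_\chi$ be a nontrivial representation with set of weights $\Xi$. Subsets $S\subset\Xi$ are called \emph{states}, and we put
\[
	V_S:=\bigoplus_{\chi\in S}V_\chi,\qquad C(S):=\{\lambda\in N_\RR\mid\langle\lambda,\chi\rangle>0\text{ for all }\chi\in S\}.
\]
The state of a vector $v$ is the smallest $S$ with $v\in V_S$. A state is \emph{unstable} if $C(S)\ne\emptyset$, and \emph{maximal} if it is maximal among the unstable states. We write $\Xi_{\lambda>0}$ for the set of weights which are positive on $\lambda$. If $\lambda\in F$, then $V_{\Xi_{\lambda>0}}$ is $B$-stable.

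\begin{theorem}[{Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK94}}]\label{thm:HM}
The null cone $\cN(V)$ is the union of the sets $G\cdot V_S$, where $S$ runs over the maximal states.
\end{theorem}

Each set $G\cdot V_S$ is irreducible and depends only on the $W$-orbit of $S$. It is closed, because $V_S$ is stable under a Borel subgroup and $G/B$ is complete.

The kernels of the nonzero weights cut $N_\RR$ into open cones, which we call the \emph{chambers} of $\Xi$.

\begin{definition}\label{def:sink}
A chamber $C$ is a \emph{sink} if each facet of $C$ lies in the kernel of a weight which is positive on $C$.
\end{definition}

\begin{lemma}\label{lem:sink}
The map $S\mapsto C(S)$ is a bijection from the maximal states to the sinks.
\end{lemma}

\begin{proof}
Let $S$ be maximal. Then $\Xi_{\lambda>0}=S$ for all $\lambda\in C(S)$. Since $C(S)$ is open, every nonzero weight outside $S$ is negative on it. So $C(S)$ is a chamber. It is a sink because it is defined by the weights in $S$.

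Conversely, let $C$ be a sink and let $S$ be the set of weights which are positive on $C$. A chamber is cut out by its facets, so $C(S)=C$. If $S\subset\Xi_{\lambda>0}$, then $\lambda\in C$ and hence $\Xi_{\lambda>0}=S$. Thus $S$ is maximal.
\end{proof}

\subsection{Regular states}

\begin{definition}
A maximal state $S$ is \emph{regular} if $C(S)$ meets no wall.
\end{definition}

Each $W$-orbit of regular states has exactly one member with $C(S)\subset F^\circ$.

\begin{proposition}\label{prop:regular}
Let $S$ be a regular maximal state. If $S'$ is a maximal state with $G\cdot V_S\subset G\cdot V_{S'}$, then $S'\in W\cdot S$. In particular, $G\cdot V_S$ is an irreducible component of $\cN(V)$. Its dimension is $\dim G/B+\dim V_S$.
\end{proposition}

\begin{proof}
After applying elements of $W$, we may assume that $C(S)\subset F^\circ$ and that there is a point $\mu\in C(S')\cap F^\circ$. Then $V_{S'}$ is $B$-stable. Let $v$ be a vector with state $S$, and choose $g\in G$ with $v\in gV_{S'}$. By the Bruhat decomposition, $g\in bwB$ with $b\in B$ and $w\in W$. Let $S''$ be the state of $b^{-1}v$. Then $S''\subset wS'$, so $w\mu\in C(S'')$.

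For $\lambda\in F$ the space $V_{\Xi_{\lambda>0}}$ is $B$-stable, so it contains $b^{-1}v$ if and only if it contains $v$. Therefore
\[
	C(S'')\cap F=C(S)\cap F=C(S).
\]
Hence $C(S)$ is a nonempty subset of the convex set $C(S'')$ which is both open and closed in it, and the two sets are equal. So $w\mu\in C(S)\subset F^\circ$. This forces $w=1$ and $S'=\Xi_{\mu>0}=S$.

Taking $S'=S$, we have also shown that $v\in gV_S$ only for $g\in B$. Thus $G\times^BV_S\to G\cdot V_S$ is generically injective, which gives the dimension.
\end{proof}

\begin{corollary}\label{cor:sandwich}
The number $c(V)$ is at least the number of $W$-orbits of regular maximal states, and at most the number of $W$-orbits of all maximal states.
\end{corollary}

\subsection{The size of a chamber}

Chambers are defined in the same way for any finite set of linear forms. For integral forms they cannot be too small.

\begin{lemma}\label{lem:volume}
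Let $\Xi\subset\ZZ^r$ be a finite set which spans $\RR^r$ and consists of vectors of length at most $H$.
\begin{enumerate}
\item The number of chambers of $\Xi$ is $O(H^{r(r-1)})$, with a constant depending only on $r$.
\item If a chamber lies in $\{\lambda_r>0\}$, then its section by $\{\lambda_r=1\}$ has volume at least $H^{-r(r-1)}/(r-1)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure of a chamber is a pointed polyhedral cone, and each of its extreme rays is orthogonal to $r-1$ independent elements of $\Xi$. The cofactors of these elements form, up to sign, an integral generator of the ray. By Hadamard's inequality it has length at most $H^{r-1}$.

Choose $r$ independent generators of this kind. Together with $0$ they span a simplex of volume at least $1/r!$ inside the ball of radius $H^{r-1}$. The simplices of different chambers have disjoint interiors, which proves (1). In case (2), the simplex lies in the part of the closed chamber where $\lambda_r\le H^{r-1}$. The volume of this part is $H^{r(r-1)}/r$ times that of the section.
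\end{proof}

\section{Large highest weights}\label{sec:weight}

In this section we prove Theorem \ref{thm:weight}. We may assume that $G$ is simply connected. Let $P\supset Q$ be the weight and root lattices. By the assumption on $\omega$, the polytope $\Pi:=\Conv(W\omega)$ contains $0$ in its interior. We fix $a$, let $k$ run through the class of $a$, and put $\Lambda_0:=a\omega+Q$. The set of weights of $V(k\omega)$ is
\[
	\Xi_k=k\Pi\cap\Lambda_0.
\]

\subsection{The count as an integral}

Let $n_k$ be the number of sinks of $\Xi_k$ contained in $F^\circ$.

\begin{lemma}\label{lem:walls}
We have $c(V(k\omega))=n_k+O(k^{(r-1)(r-2)})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sink} and Corollary \ref{cor:sandwich}, it is enough to bound the number of chambers which meet a given wall $\alpha^\perp$. Such a chamber cuts out a chamber of the restricted set $\Xi_k|_{\alpha^\perp}$, and is determined by it. The restricted set consists of vectors of length $O(k)$ in a fixed lattice of rank $r-1$, and it spans. Now apply Lemma \ref{lem:volume}(1).
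\end{proof}

We identify $P$ with $\ZZ^r$ by a basis whose last element is the sum of the fundamental weights. This element is positive on $F\setminus\{0\}$. Write weights as $(x,z)\in\RR^{r-1}\times\RR$. For $y\in\RR^{r-1}$, let $\lambda_y\in N_\RR$ be the form $(x,z)\mapsto y\cdot x+z$. Then $F$ is the cone over the simplex $\Delta:=\{y\mid\lambda_y\in F\}$.

If $\lambda_y$ lies in a sink $C\subset F^\circ$ of $\Xi_k$, put
\[
	\psi_k(y):=\frac{k^{-r(r-1)}}{\vol\{y'\mid\lambda_{y'}\in C\}}.
\]
Otherwise put $\psi_k(y):=0$. Then
\begin{equation}\label{eqn:integral}
	k^{-r(r-1)}\,n_k=\int_\Delta\psi_k(y)\,dy.
\end{equation}
By Lemma \ref{lem:volume}(2), the functions $\psi_k$ are bounded uniformly in $k$.

\subsection{Rescaling}

Define elements $u(y)$ and $g_{k,y}$ of $\SL_r(\RR)$ by
\[
	u(y)(x,z):=(x,\ y\cdot x+z),\qquad g_{k,y}(x,z):=\bigl(k^{-1}x,\ k^{r-1}(y\cdot x+z)\bigr).
\]
If $g_{k,y}\chi=(\xi,\eta)$, then for $s\in\RR^{r-1}$ we have
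\begin{equation}\label{eqn:rescale}
	\langle\lambda_{y+k^{-r}s},\chi\rangle=k^{1-r}(\eta+s\cdot\xi),\qquad
	\chi\in k\Pi\iff(\xi,\ k^{-r}\eta-y\cdot\xi)\in\Pi.
\end{equation}
So $g_{k,y}(k\Pi)$ approaches the cylinder $K_y\times\RR$, where
\[
	K_y:=\{\xi\in\RR^{r-1}\mid(\xi,-y\cdot\xi)\in\Pi\}.
\]

Let $\Lambda=g\Lambda_0$ with $g\in\SL_r(\RR)$. Each nonzero point $(\xi,\eta)\in\Lambda\cap(K_y\times\RR)$ gives an affine function $s\mapsto\eta+s\cdot\xi$. This function can vanish on the ball $|s|\le\rho$ only if $|\eta|\le\rho|\xi|$. Hence the zero sets form a locally finite arrangement in $\RR^{r-1}$. As in Definition \ref{def:sink}, an open cell of this arrangement is a sink if each facet lies in the zero set of one of the functions which is positive on the cell.

\begin{definition}
If $0$ lies in a bounded sink $\Sigma$ of this arrangement, put $\psi(y,\Lambda):=1/\vol\Sigma$. Otherwise put $\psi(y,\Lambda):=0$.
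\end{definition}

Let $\Gamma\subset\SL_r(\ZZ)$ be the principal congruence subgroup of level $|P/Q|$. It preserves $\Lambda_0$. Let $\nu$ be the invariant probability measure on $X:=\SL_r(\RR)/\Gamma$. We will show that
\begin{equation}\label{eqn:gamma}
	\gamma_a=\int_\Delta\int_X\psi(y,g\Lambda_0)\,d\nu(g\Gamma)\,dy.
\end{equation}
We need the equidistribution of expanding horospheres, in the following form.

\begin{theorem}[{\cite[Section 5]{MS10}, see also \cite{EM93}}]\label{thm:equidistribution}
For every bounded continuous function $h$ on $\Delta\times X$,
\[
	\lim_{k\to\infty}\int_\Delta h(y,g_{k,y}\Gamma)\,dy=\int_\Delta\int_Xh\,d\nu\,dy.
\]
\end{theorem}

\subsection{Passing to the limit}

We call $(y,g\Gamma)\in\Delta\times X$ \emph{generic} if
\begin{enumerate}
\item $y$ is in the interior of $\Delta$;
\item no nonzero point $(\xi,\eta)\in g\Lambda_0$ has $\eta=0$ or $\xi\in\partial K_y$;
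\item the vector $(0,1)$ lies in no hyperplane spanned by vectors of $gQ$.
\end{enumerate}
These conditions exclude countably many null sets, so almost every point is generic.

\begin{lemma}\label{lem:bounded}
If $(y,g\Gamma)$ is generic, then $0$ lies in a bounded cell of the arrangement of $(y,g\Lambda_0)$, and the arrangement has a bounded sink.
\end{lemma}

\begin{proof}
By (3) and Kronecker's theorem, every ray in the direction $(0,1)$ is dense in the torus $\RR^r/gQ$. So the vectors $\xi$ with $(\xi,\eta)\in g\Lambda_0$ and $\eta>0$ are dense in $\RR^{r-1}$. Since $K_y$ is a neighbourhood of $0$, we can choose finitely many of them which lie in $K_y$ and positively span $\RR^{r-1}$. The inequalities $\eta+s\cdot\xi>0$ for these points define a bounded open polytope $\Sigma_0\ni0$. It contains finitely many cells, and by (2) one of them contains $0$.

Among these cells choose one, $\Sigma$, for which the set of functions positive on it is maximal. Suppose that some facet of $\Sigma$ violates the condition for a sink. Then this facet is not in $\partial\Sigma_0$, and crossing it strictly enlarges the set of positive functions. This is a contradiction.
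\end{proof}

\begin{lemma}\label{lem:convergence}
If $(y_k,g_{k,y_k}\Gamma)$ converges to a generic point $(y,g\Gamma)$, then $\psi_k(y_k)$ converges to $\psi(y,g\Lambda_0)$.
\end{lemma}

\begin{proof}
Put $\Lambda:=g\Lambda_0$, and write $g_{k,y_k}\Lambda_0=h_k\Lambda$ with $h_k\to1$ in $\SL_r(\RR)$. Let $\Sigma$ be the cell of the limiting arrangement which contains $0$, and choose an open ball $U\supset\overline\Sigma$. By \eqref{eqn:rescale}, in the coordinate $s$ the arrangement of $\Xi_k$ is defined by the functions $\eta+s\cdot\xi$ with $(\xi,\eta)\in g_{k,y_k}\Xi_k$.

The coordinate $\xi$ is bounded on these sets. So the points whose functions vanish somewhere on $\overline U$ lie in a compact set independent of $k$. They are therefore of the form $h_kv$, with $v$ in a fixed finite set $\Lambda'\subset\Lambda$. We enlarge $\Lambda'$ so that it also contains the points of $\Lambda\cap(K_y\times\RR)$ whose functions vanish somewhere on $\overline U$.

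Let $v=(\xi,\eta)\in\Lambda'$ be nonzero. The hyperplane $\lambda_y^\perp$ meets the interior of $\Pi$, so by (2) the point $(\xi,-y\cdot\xi)$ is not in $\partial\Pi$. By \eqref{eqn:rescale}, for large $k$ we have $h_kv\in g_{k,y_k}\Xi_k$ if and only if $\xi\in K_y$. Hence, on $U$, the limiting arrangement is defined by the finite set $Z:=\Lambda'\cap(K_y\times\RR)$, and the $k$-th arrangement is defined by $h_kZ$.

Let $C\subset\RR^r$ be the chamber of $Z$ containing $(0,1)$. It is the cone over $\Sigma\times\{1\}$. For large $k$, the chamber of $h_kZ$ containing $(0,1)$ is the image of $C$ under the inverse transpose of $h_k$. Its section $\Sigma_k$ is the image of $\Sigma$ under a projective transformation which tends to the identity. Thus $\overline{\Sigma}_k\subset U$ for large $k$, so $\Sigma_k$ is the cell of the $k$-th arrangement containing $0$. Moreover $\vol\Sigma_k\to\vol\Sigma$.

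Being a sink is invariant under linear maps, so $\Sigma_k$ is a sink if and only if $\Sigma$ is. Finally, by (1), the set $y_k+k^{-r}\Sigma_k$ lies in the interior of $\Delta$ for large $k$. Its volume is $k^{-r(r-1)}\vol\Sigma_k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Let $y_k$ be uniformly distributed in $\Delta$. By Theorem \ref{thm:equidistribution}, the pairs $(y_k,g_{k,y_k}\Gamma)$ converge in distribution to the normalized product measure on $\Delta\times X$. By Skorokhod's representation theorem, we may realize them on one probability space so that they converge almost surely. The limit is almost surely generic. Lemma \ref{lem:convergence} and dominated convergence show that the integrals \eqref{eqn:integral} converge to the integral \eqref{eqn:gamma}, which is therefore finite. Lemma \ref{lem:walls} now gives the asymptotic formula.

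It remains to see that $\gamma_a>0$. Replacing $\Lambda$ by $u(s)\Lambda$ translates the arrangement by $-s$. So by Lemma \ref{lem:bounded},
\[
	\int_{\RR^{r-1}}\psi(y,u(s)g\Lambda_0)\,ds\ge1
\]
for almost all $(y,g\Gamma)$. If $\gamma_a$ were zero, then by the invariance of $\nu$ and Tonelli's theorem the left hand side would have integral zero over $\Delta\times X$.
\end{proof}

\section{Plane curves}\label{sec:curves}

For ternary forms of degree $3m$ the sinks can be listed by hand. The weights are
\[
	\Xi=\{\chi\in\ZZ^3\mid\chi_1+\chi_2+\chi_3=0,\ \chi_i\ge-m\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Every root is a weight, so no chamber meets a wall. By Lemma \ref{lem:sink} and Corollary \ref{cor:sandwich}, $c(V)$ is the number of sinks in $F^\circ=\{\lambda_1>\lambda_2>\lambda_3\}$. We parametrize the rays of $F^\circ$ by
\[
	\tau:=\frac{\lambda_2-\lambda_3}{\lambda_1-\lambda_2}\in(0,\infty).
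\]
Then $\langle\lambda,\chi\rangle$ has the sign of $\chi_1-\tau\chi_3$. The weights which change sign are of two kinds.
\begin{itemize}
\item The weight $(-i,i+j,-j)$, with $1\le i,j\le m$, becomes positive as $\tau$ increases through $i/j$.
\item The weight $(i,-i-j,j)$, with $i,j\ge1$ and $i+j\le m$, becomes negative as $\tau$ increases through $i/j$.
\end{itemize}
The ends $\tau=0$ and $\tau=\infty$ are kernels of roots which are positive on $F^\circ$.

Every fraction of the second kind is also of the first kind. So each chamber satisfies the condition of Definition \ref{def:sink} at its left end. It satisfies the condition at its right end exactly when this end is $\infty$ or a fraction of the second kind. For $s\ge2$ there are $\varphi(s)$ reduced fractions $i/j$ with $i+j=s$. Hence there are $1+\varphi(2)+\dots+\varphi(m)$ sinks. The last assertion follows from $\sum_{s\le m}\varphi(s)\sim3m^2/\pi^2$.
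\end{proof}

For the degrees $3,6,9,12,15$ we get $1,2,4,6,10$ components. These numbers agree with the numbers of maximal unstable states found by computer in \cite[Table 1]{GMMS23}.

\section{Forms in many variables}\label{sec:forms}

In this section we prove Theorem \ref{thm:forms}. We fix $d\ge3$, put $q:=d-1$, and assume that $n$ is large. All implied constants depend only on $d$.

It is convenient to index the variables by a set $A\subset\QQ$ with $n$ elements. Then $N_\RR$ is the space of functions $\lambda\colon A\to\RR$ with sum zero. The weights of $\Sym^d\CC^n$ correspond to the multisets $S$ of $d$ elements of $A$, and the pairing is $\lambda(S):=\sum_{a\in S}\lambda(a)$.

\begin{definition}
A \emph{relation} is a multiset of $d$ numbers with sum zero. A \emph{block} is a relation which consists of $d$ distinct integers. We put
\[
	C_A:=\{\lambda\in N_\RR\mid\lambda(S)>0\text{ for every relation }S\text{ with entries in }A\}.
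\]
\end{definition}

If the mean $\bar a$ of $A$ is nonzero, then one of the two functions $a\mapsto\pm(a-\bar a)$ lies in $C_A$. In this case the relations form an unstable state. We will construct many sets $A$ for which every element of $C_A$ is nearly proportional to the function $a\mapsto a$.

\subsection{The construction}

Let $b$ be the least multiple of $q$ with $b\ge n/\log n$. Put $R:=b^q$ and $u:=b+1$. The set $A$ is the disjoint union of $\{0\}$ and four parts. Only the last part will vary.

\smallskip
\noindent\emph{The core.} Let $Y_0$ consist of the $d-3$ integers $d+1,\dots,2d-3$ and one negative integer, chosen so that the sum of $Y_0$ is $-1$. Put $Y:=uY_0$ and
\[
	K:=\{u,\,-qu,\,du\}\cup Y.
\]
This is a set of $d+1$ nonzero integers in $[-R,R]$.

\smallskip
\noindent\emph{The ruler.} Let
\[
	D:=\{\pm ib^j\mid1\le i\le b,\ 0\le j\le q-1\}.
\]
Every integer in $[-R,R]$ is a sum of $q$ elements of $D\cup\{0\}$. The sets $D$ and $K$ are disjoint, since the elements of $K$ have two nonzero digits in base $b$.

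For each positive $a\in D$ in turn, we choose a block $B_a\subset[-R,R]$ containing $a$. We require the absolute values of its other entries to be nonzero, distinct, and different from those occurring in $D$, in $K$ and in the earlier blocks. To find it, choose $d-2$ entries successively in $[-R/d,-1]$, keeping the partial sums with $a$ nonzero. They determine the last entry, which lies in $[-R,R]$. Each choice has to avoid only $O(b)$ values, while $R\ge b^2$. Put
\[
	M:=\bigcup_{a\in D,\ a>0}(B_a\cup-B_a).
\]
Then $D\subset M=-M$ and $|M|=O(b)$, and $M$ is a disjoint union of blocks.

\smallskip
\noindent\emph{The tail.} Put $y_j:=(-1/q)^jdu$, so that $y_0\in K$. The tail is $\{y_1,\dots,y_L\}$, where $L$ is chosen so that $b\le L<b+d$ and
\[
	k:=\frac{n-1-|K|-|M|-L}{d}
\]
is an integer. Since $du\equiv1\bmod q$, the number $y_j$ has denominator $q^j$.

\smallskip
\noindent\emph{The free part.} Let $E$ be any union of $k$ disjoint blocks in $[-R,R]\setminus(K\cup M\cup\{0\})$. It has $dk=n-O(n/\log n)$ elements.

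\smallskip
Besides the blocks which make up $M$ and $E$, we use the relations
\begin{gather*}
	S_1:=\{du,-qu\}\cup Y,\qquad S_2:=\{-qu,u,\dots,u\},\qquad S_3:=\{0,u\}\cup Y,\\
	T_j:=\{y_{j-1},y_j,\dots,y_j\}\quad(1\le j\le L).
\end{gather*}
Comparing coefficients, we see that every function $\lambda\colon A\to\RR$ satisfies
\begin{equation}\label{eqn:cover}
	d\sum_{a\in A}\lambda(a)=\lambda(y_L)+q\lambda(0)+q\lambda(S_1)+\lambda(S_2)+\lambda(S_3)+\sum_{j=1}^L\lambda(T_j)+d\sum_S\lambda(S).
\end{equation}
The last sum is over the blocks which make up $M$ and $E$. Taking $\lambda(a)=a$ gives $dn\bar a=y_L\ne0$. So $C_A$ is nonempty.

\subsection{The cone $C_A$ is narrow}

\begin{proposition}\label{prop:narrow}
Let $\lambda\in C_A$. There is a real number $t\ne0$ such that $|\lambda(a)/t-a|<n^{-2}$ for all $a\in A$. Moreover, the values $\lambda(a)$ are pairwise distinct.
\end{proposition}

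\begin{proof}
The relation $\{0,\dots,0\}$ gives $\lambda(0)>0$. So in \eqref{eqn:cover} the left hand side is zero, and every term on the right except $\lambda(y_L)$ is positive. We rescale $\lambda$ so that $\lambda(y_L)=-1$. Then the remaining terms add up to $1$.

\smallskip
\noindent\emph{Step 1. The tail.} We have $\lambda(y_{j-1})=\lambda(T_j)-q\lambda(y_j)$ with $0<\lambda(T_j)<1$. Hence $\lambda(y_{L-1})>2$ and $|\lambda(y_{j-1})|-1\ge2(|\lambda(y_j)|-1)$. It follows that
\begin{equation}\label{eqn:tail}
	\lambda(0)<|\lambda(y_L)|<|\lambda(y_{L-1})|<\dots<|\lambda(y_0)|,\qquad|\lambda(y_0)|>2^{L-1}.
\end{equation}

\smallskip
\noindent\emph{Step 2. The ruler.} For $a\in M$ put $e(a):=\lambda(a)+\lambda(-a)$. The relation $\{a,-a,0,\dots,0\}$ gives $e(a)>-(d-2)\lambda(0)>-1$. The sum of $e(a)$ over the positive $a\in M$ is the sum of $\lambda$ over $M$, which is less than $1$. Therefore $|e(a)|\le n$.

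Suppose that $a$, $a'$ and $a+a'$ lie in $M$. Padding with zeros again, we see that
\[
	\lambda(a)+\lambda(a')+\lambda(-a-a')\quad\text{and}\quad\lambda(-a)+\lambda(-a')+\lambda(a+a')
\]
are both greater than $-1$. Their sum is at most $3n$, so both have absolute value at most $3n+1$. Thus
\[
	|\lambda(a)+\lambda(a')-\lambda(a+a')|\le5n.
\]
Put $t:=\lambda(1)$. Each $a\in D$ with $a>1$ is a sum of two positive elements of $D$. By induction, $|\lambda(a)-ta|\le5n(a-1)$ for positive $a\in D$. Hence $|\lambda(a)-ta|\le5nR$ for all $a\in D\cup\{0\}$.

\smallskip
\noindent\emph{Step 3. The other elements.} Every integer $a\in A$ forms a relation with $q$ elements of $D\cup\{0\}$, so $\lambda(a)-ta>-5qnR$. It also lies in a relation $S$ which consists of integers and has $\lambda(S)<1$, namely $S_1$, $S_3$ or one of the blocks in \eqref{eqn:cover}. Applying the lower bound to the other entries of $S$, we get $\lambda(a)-ta<1+5q^2nR$. So
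\[
	|\lambda(a)-ta|\le H:=6d^2nR
\]
for all integers $a\in A$. The same bound holds on the tail, by induction from
\[
	q\,(\lambda(y_j)-ty_j)=\lambda(T_j)-(\lambda(y_{j-1})-ty_{j-1}).
\]
By \eqref{eqn:tail}, $|t|\ge(2^{L-1}-H)/(du)$. Since $L\ge n/\log n$, while $H$ and $u$ are polynomially bounded, $H/|t|<n^{-2}$. This proves the first assertion.

\smallskip
\noindent\emph{Step 4. Distinct values.} If $|y_j|\ge1/2$, then the denominator of $y_j$ is at most $2du$. It follows that
\begin{equation}\label{eqn:gap}
	|a-a'|\ge\frac1{2du}>6n^{-2}\qquad\text{for }a\in\ZZ\setminus\{0\},\ a'\in A\setminus\{a\}.
\end{equation}
So $\lambda$ separates each nonzero integer of $A$ from all other elements of $A$. By \eqref{eqn:tail}, it also separates $0,y_1,\dots,y_L$ from each other.
\end{proof}

\begin{corollary}\label{cor:free}
The number of possible free parts $E$ is at most $2\,c(\Sym^d\CC^n)$.
\end{corollary}

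\begin{proof}
For each $E$, choose a maximal state containing all relations with entries in $A$. Its cone lies in $C_A$, so it is regular by Proposition \ref{prop:narrow}. By Corollary \ref{cor:sandwich}, it suffices to show that each $W$-orbit of states is obtained at most twice.

Suppose that $A$ and $A'$ give the same orbit. Then there are $\lambda\in C_A$ and $\lambda'\in C_{A'}$ with the same set of values. We scale them so that the largest absolute value is $R$, which is also the largest absolute value in $A$ and in $A'$. By Proposition \ref{prop:narrow} there is a sign $\epsilon$ with $|\lambda(a)-\epsilon a|<3n^{-2}$ for all $a\in A$, and likewise for $\lambda'$. By \eqref{eqn:gap}, the sets of nonzero integers in $A$ and in $A'$ agree up to a global sign.
\end{proof}

\subsection{Counting the free parts}

A set $E$ can have many decompositions into blocks, so we estimate a second moment.

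\begin{lemma}\label{lem:count}
There are at least $e^{-O(n)}(R/n)^{dk}$ possible free parts.
\end{lemma}

\begin{proof}
Let $\Omega\subset\ZZ^{dk}$ be the set of sequences of $k$ disjoint ordered blocks whose union is a free part. We may choose the first $q$ entries of each block in $[-R/d,R/d]$, avoiding $O(n)$ values each time. Since $R/n\to\infty$, this gives $|\Omega|\ge(R/d)^{qk}$.

Let $\Theta$ be the number of pairs in $\Omega^2$ with the same underlying set. In such a pair the second sequence arises from the first by a permutation $\sigma$ of the $dk$ positions. To $\sigma$ we attach a $d$-regular bipartite multigraph. Its vertices are the $k$ blocks of each of the two sequences, and its edges are the positions.

Suppose that this graph has $p$ connected components. Then its incidence matrix has rank $2k-p$. The first sequence lies in the kernel of this matrix. So at most $(3R)^{(d-2)k+p}$ pairs belong to $\sigma$.

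A component has the same number $k_i\ge1$ of vertices on each side. Hence the number of permutations with $p$ components is at most
\[
	\frac1{p!}\sum_{k_1+\dots+k_p=k}\Bigl(\frac{k!}{\prod k_i!}\Bigr)^2\prod(dk_i)!\ \le\ \frac{2^kd^{dk}(k!)^d}{(p!)^{q}}.
\]
Here we used $(dk_i)!\le d^{dk_i}(k_i!)^d$ and $\prod k_i!\le k!/p!$. Furthermore,
\[
	\sum_p\frac{(3R)^p}{(p!)^q}\le\Bigl(\sum_p\frac{(3b)^p}{p!}\Bigr)^q=e^{3qb}.
\]
Therefore $\Theta\le e^{O(n)}(k!)^dR^{(d-2)k}$. By the Cauchy--Schwarz inequality, the number of free parts is at least $|\Omega|^2/\Theta\ge e^{-O(n)}R^{dk}/(k!)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We have $dk=n-O(n/\log n)$ and $\log(R/n)\ge(d-2)\log n-q\log\log n$. So the lower bound follows from Corollary \ref{cor:free} and Lemma \ref{lem:count}.

For the upper bound, consider the arrangement in $N_\RR\cong\RR^{n-1}$ defined by the weights together with the roots. It has at most $2n^d$ hyperplanes, and hence at most
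\[
	\sum_{i\le n-1}\binom{2n^d}{i}\le e^{O(n)}n^{(d-1)n}
\]
chambers. Exactly one in $n!$ of them lies in $F^\circ$. Each $W$-orbit of maximal states has a member whose cone contains one of the latter, and the cones of different maximal states are disjoint. By Corollary \ref{cor:sandwich}, $c(\Sym^d\CC^n)\le e^{O(n)}n^{(d-1)n}/n!$.
\end{proof}

\section{An application to qubits}\label{sec:qubits}

Let $G=(\SL_2)^n$ and $V=(\CC^2)^{\otimes n}$, with $n\ge3$. Then $\Xi=\{\pm1\}^n$, and $W$ is generated by the sign changes $s_1,\dots,s_n$. Since $\Xi=-\Xi$, every chamber is a sink. By convexity, the cone of a maximal state $S$ meets the wall $\{\lambda_i=0\}$ if and only if $s_iS=S$. So the $W$-orbits of regular maximal states correspond to the weighted majority games without dummies. The next lemma shows that the other states contribute nothing.

\begin{lemma}\label{lem:dummy}
Let $S$ be a maximal state which is not regular. There is a weight $\chi\in S$ such that $S':=(S\setminus\{\chi\})\cup\{-\chi\}$ is a regular maximal state and $G\cdot V_S\subset G\cdot V_{S'}$.
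\end{lemma}

\begin{proof}
Let $J:=\{j\mid s_jS=S\}$, which is nonempty. Choose a general $\lambda\in C(S)$ with $\lambda_j=0$ for all $j\in J$. The minimum $m>0$ of $\lambda$ on $S$ is attained exactly on a set of the form $\{\chi_0\}\times\{\pm1\}^J$. Put $\chi:=(\chi_0,-1,\dots,-1)$. Now change $\lambda_j$ to $(m+\epsilon)/|J|$ for $j\in J$, with $\epsilon>0$ small. Then $\chi$ becomes negative, and the other weights of $S$ stay positive. So $S'$ is a maximal state.

Fix $j\in J$. The $j$-th factor of $G$ preserves $V_S$. It acts on the summand $V_\chi\oplus V_{s_j\chi}$ by the standard representation, so it can make the $\chi$-coordinate of any vector zero. Thus $V_S\subset G\cdot V_{S'}$.

For regularity, we have to show that for each $i$ some edge of the cube in direction $i$ has exactly one end in $S'$. Passing from $S$ to $S'$ changes this property for exactly two edges in direction $i$. If $i\in J$, then no edge has it for $S$, so two edges have it for $S'$. If $i\notin J$, then the edges which have it for $S$ form a nonempty set, invariant under $s_j$ and $-1$. Since $n\ge3$, these two maps generate a group of order four which acts freely on the edges in direction $i$. So there are at least four such edges for $S$, and at least two for $S'$.
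\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qubits}]
The bijection and the dimension follow from Theorem \ref{thm:HM}, Proposition \ref{prop:regular} and Lemma \ref{lem:dummy}.

Let $t_n$ be the number of chambers of $\Xi$. There are $2^nc(V)$ regular maximal states. In Lemma \ref{lem:dummy}, the state $S$ is determined by $S'$ and $\chi$. Hence
\[
	2^nc(V)\le t_n\le(1+2^n)\,2^nc(V).
\]
Restricting to the weights with $\chi_n=1$ identifies $t_n$ with the number of threshold functions of $n-1$ Boolean variables. By Kahn, Koml\'os and Szemer\'edi \cite{KKS95}, who sharpened a theorem of Zuev, there are $2^{n^2-n\log_2n+O(n)}$ threshold functions of $n$ variables. The estimate follows.
\end{proof}

For $n=3$ the only game without dummies is simple majority. For $n=4$ these games are given by the four permutations of the weights $(2,1,1,1)$. So we get one and four components respectively, as in \cite{KW06}.

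\section{Possible refinements and further problems}\label{sec:problems}

\subsection{The constants}

We have evaluated $\gamma_a$ only for ternary forms of degree divisible by three. For the other degrees, a weight of the second kind in Section \ref{sec:curves} need not be opposite to a weight of the first kind. The count then depends on how the two families of fractions interlace.

\begin{question}
Does the integral \eqref{eqn:gamma} have a closed form for plane curves of degree prime to three, or for surfaces in $\PP^3$?
\end{question}

\subsection{The second order term}

Theorem \ref{thm:forms} determines only the leading term of $\log c(\Sym^d\CC^n)$. The loss of $n\log\log n$ in the lower bound comes from the ruler, which has to be short because it is the same for all the sets $A$.

\begin{question}
Is $\log c(\Sym^d\CC^n)=(d-2)\,n\log n+O(n)$?
\end{question}

\begin{thebibliography}{GMMS23}

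\bibitem[BHPT01]{BHPT01} I.~B\'ar\'any, G.~Harcos, J.~Pach and G.~Tardos, \emph{Covering lattice points by subspaces}, Period. Math. Hungar. 43 (2001), 93--103.

\bibitem[DM20]{DM20} H.~Derksen and V.~Makam, \emph{An exponential lower bound for the degrees of invariants of cubic forms and tensor actions}, Adv. Math. 368 (2020), 107136.

\bibitem[EM93]{EM93} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[ES23]{ES23} A.-S.~Elsenhans and M.~Stoll, \emph{Minimization of hypersurfaces}, arXiv:2110.04625, version of 2023.

\bibitem[FR21]{FR21} C.~Franks and P.~Reichenbach, \emph{Barriers for recent methods in geodesic optimization}, 36th Computational Complexity Conference, 2021.

\bibitem[GMMS23]{GMMS23} P.~Gallardo, J.~Martinez-Garcia, H.-B.~Moon and D.~Swinarski, \emph{Computation of GIT quotients of semisimple groups}, arXiv preprint, 2023.

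\bibitem[Hes79]{Hes79} W.~H.~Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. 55 (1979), 141--163.

\bibitem[Hil93]{Hil93} D.~Hilbert, \emph{\"Uber die vollen Invariantensysteme}, Math. Ann. 42 (1893), 313--373.

\bibitem[KKS95]{KKS95} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995), 223--240.

\bibitem[KS14]{KS14} H.~Kraft and G.~W.~Schwarz, \emph{Representations with a reduced null cone}, in: Symmetry: Representation Theory and Its Applications, Progr. Math. 257, Birkh\"auser, 2014; arXiv:1112.3634.

\bibitem[KW06]{KW06} H.~Kraft and N.~R.~Wallach, \emph{On the nullcone of representations of reductive groups}, Pacific J. Math. 224 (2006), 119--139.

\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

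\bibitem[MS10]{MS10} J.~Marklof and A.~Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010), 1949--2033.

\bibitem[Pop03]{Pop03} V.~L.~Popov, \emph{The cone of Hilbert nullforms}, Proc. Steklov Inst. Math. 241 (2003), 177--194; arXiv:1009.6107.

\bibitem[Pop15]{Pop15} V.~L.~Popov, \emph{Number of components of the nullcone}, Proc. Steklov Inst. Math. 290 (2015); arXiv:1503.08303.

\end{thebibliography}

\end{document}
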